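\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\mathrm{diam}}

\begin{document}

\title{Exact Critical Exponents for Homopolymers with Long-Range Repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a homopolymer in $\R^d$ in which monomers $i$ and $j$ at
distance $r$ repel each other with an energy of order
$|i-j|^{-p}(1+r)^{-\lambda}$. The case $p=0$, $\lambda=d-2$ is the
standard model of a charged chain. Put $\nu=(2-p)/\lambda$.

We prove that if $1/2\le\nu<1$ and $\lambda<d-1$, then at every
temperature a chain of $n$ links has size $n^{\nu+o(1)}$. In this
range, this confirms the exponent predicted in the physics literature
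and disproves Flory's formula for $\nu>1/2$. The lower bound holds for
all $\lambda\le d$. In particular, a chain in $\R^3$ with $p=0$ and
$2<\lambda\le3$ has size at least $n^{2/\lambda-o(1)}$. We also find
the critical exponents for adsorption on a hyperplane and for
stretching by a force.

The proofs rest on two facts: the energy of interaction across any
point of the chain is only $n^{o(1)}$, and a heavy-tailed random
rotation of a part of the chain barely increases the expected energy.
\end{abstract}

\section{Introduction}

A basic question about a long polymer is how its size depends on its
length. The answer also governs the response of the polymer to a weak
external field. The physical theory is described by Lifshitz, Grosberg
and Khokhlov \cite{LGK} and by de Gennes \cite{dG}, and the
mathematical literature is surveyed in \cite{dH}.

Cranston, Koralov, Molchanov and Vainberg \cite{CKMV} distinguish
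Hamiltonians in which the monomers interact in pairs from those in
which they only feel an external potential. They gave a complete
description of the phase transition for a Hamiltonian of the second
kind, a zero-range potential in $\R^3$, and noted that a comparable
analysis of general Hamiltonians was beyond the available methods.
Their exponents come from Brownian scaling: the critical polymer of
length $T$ has size $\sqrt T$, and the critical window has width
$1/\sqrt T$. Here we determine the size and the window for a family of
Hamiltonians of the first kind, with repulsive forces. The exponents
now vary continuously with the interaction.

The model is as follows. Under the reference measure $\mathrm P_n$, the
chain $\omega=(\omega_0,\dots,\omega_n)$ starts at the origin and has
independent steps, uniformly distributed on the unit sphere of $\R^d$.
The Hamiltonian and the Gibbs measure are
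\begin{equation}\label{ham}
H_n(\omega)=\sum_{0\le i<j\le n}\frac{v(|\omega_j-\omega_i|)}{(j-i)^{p}},
\qquad \frac{d\Q_n}{d\mathrm P_n}=\frac{e^{-H_n}}{Z_n},
\end{equation}
where $v(s)$ is of order $(1+s)^{-\lambda}$. A typical example is
$v(s)=\beta\min(1,s^{-\lambda})$ with any inverse temperature
$\beta>0$. The classical case is $p=0$. Positive $p$ describes a
repulsion that weakens along the chain.

If the chain has size $R$, the energy of interaction between its two
halves is about $n^{2-p}R^{-\lambda}$. Flory's argument balances this
against the entropy $R^2/n$ and gives $R=n^{\nu_F}$ with
$\nu_F=(3-p)/(\lambda+2)$. A competing prediction is that this energy
stays of order one, which gives the exponent
\begin{equation}\label{nu}
\nu=\frac{2-p}{\lambda}.
\end{equation}
Note that $\nu>\nu_F$ whenever $\nu>1/2$. For $p=0$, formula
(\ref{nu}) was obtained by Pfeuty, Velasco and de Gennes \cite{PVG}
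for the Coulomb potential in dimensions $4<d<6$, by a renormalization
group argument. Bouchaud, M\'ezard, Parisi and Yedidia \cite{BMPY}
obtained it for $2<\lambda<4$ by a variational approximation. An
analogous prediction for a contact repulsion with $p>0$ is in
\cite{CPP}.

Rigorous results on self-repelling chains mostly concern the exponents
$1$ and $1/2$. Weakly self-avoiding walk is ballistic in dimension one
\cite{GH}, and self-avoiding walk is diffusive in dimensions $d\ge5$
\cite{HS}. For self-avoiding walk on $\mathbb Z^3$, the known bounds
on the displacement, such as \cite{DH,APPP,Ma}, are far apart. The
exponent $3/4$ has recently been announced for the honeycomb lattice
\cite{O}. Lower bounds on the displacement for other repulsive pair
potentials are proved in \cite{SS}. To our knowledge, neither half of
the prediction (\ref{nu}) has been proved for the model (\ref{ham})
when $1/2<\nu<1$.

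Assume that $\nu<1$. We prove the following.

(a) If $\lambda\le d$, then the radius of gyration is at least
$n^{\nu-o(1)}$.

(b) If $\lambda<d-1$ and $\nu\ge1/2$, then the radius of gyration, the
diameter and the end-to-end distance are all $n^{\nu+o(1)}$.

(c) If, in addition, $d\ge3$, then a hyperplane that attracts the
monomers with strength $\gamma\downarrow0$ produces the free energy
$\gamma^{1/(1-\nu)+o(1)}$, and the critical window has width
$n^{-(1-\nu)+o(1)}$. A force $\gamma$ applied to the end of the chain
produces the free energy $\gamma^{1/\nu+o(1)}$.

For $p=0$, statement (b) covers $2<\lambda<3$ in dimension four and the
whole range $2<\lambda<4$ in dimensions $d\ge5$. For example, the
Coulomb chain in $\R^5$ has exponent $2/3$, whereas Flory's value is
$3/5$. In $\R^3$, statement (b) gives the exponent $2-p$ for the
Coulomb potential with $1<p\le3/2$. Statement (a) shows that the
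three-dimensional chain with $p=0$ and $2<\lambda\le3$ is
superdiffusive and strictly larger than Flory's formula predicts.
Statement (c) establishes the scaling relations predicted in \cite{BM}
and \cite{Pi} for this model.

We do not prove the matching upper bound for $d-1\le\lambda\le d$. In
particular, it remains open for $d=3$, $p=0$. We also do not treat the
rod-like regime $\nu\ge1$ or construct a scaling limit.

The main step is to show that the partition function is exponential in
$n$ up to a factor $\exp(n^{o(1)})$. We do this by joining two chains
through a stretched connecting chain, which is assembled scale by
scale. Its parts are produced by unfolding, an idea of Hammersley and
Welsh \cite{HW} that was applied to zigzags in \cite{DH}. The upper
bound on the size is an argument of Mermin--Wagner type (see
\cite{ISV}) for the orientation of the chain. Near-collisions of
distant monomers obstruct the usual second-order expansion. We use
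heavy-tailed rotations instead, in analogy with the superharmonicity of
Riesz kernels for stable processes \cite{La}.

In Section~\ref{sec2} we state the two main tools and derive their
first consequences. Section~\ref{sec3} contains the proofs of (a) and
(b), and Section~\ref{sec4} the proof of (c). The two tools are proved
in Section~\ref{sec5}, which does not depend on Sections~\ref{sec3}
and~\ref{sec4}.

\section{Measures Corresponding to Long-Range Repulsion}\label{sec2}

Throughout the paper $d\ge2$, $0\le p<2$, $0<\lambda\le d$ and $\nu<1$.
The last condition means that $\lambda+p>2$. The potential $v$ is
non-increasing and satisfies, for $0\le s\le s'$,
\begin{equation}\label{pot}
c(1+s)^{-\lambda}\le v(s)\le C(1+s)^{-\lambda},\qquad
v(s)-v(s')\le C(s'-s)(1+s)^{-\lambda-1}.
\end{equation}
Positive constants $c,C$ may change from line to line and, unless
stated otherwise, depend only on the model. Events hold with
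\emph{overwhelming probability} if their complements have
$\Q_n$-probability at most $\exp(-n^{\delta})$ for some $\delta>0$ and
all large $n$.

We often cut $[0,n]$ into consecutive intervals, called \emph{pieces},
with neighboring pieces sharing an endpoint. Then $H_n$ is the sum of
the energies of the pieces and of a non-negative \emph{mutual energy}.
In particular $Z_{m+n}\le Z_mZ_n$. If all the steps have first
coordinate at least $1/2$, then $H_n\le Cn$. Hence
$\kappa=\lim n^{-1}\log Z_n=\inf n^{-1}\log Z_n$ is finite, and
$\kappa\le0$. Put
\[
z_n[f]=e^{-\kappa n}\int fe^{-H_n}\,d\mathrm P_n,\qquad z_n=z_n[1],
\qquad \Gamma(n)=\max_{m\le n}\log z_m .
\]
We use the same notation for events, and write $\Q_n[f]$ for
expectations. We have $z_n\ge1$ and $\log z_n=o(n)$. If $f_l\ge0$
depends only on the steps of the $l$-th piece, which has length $n_l$,
then
\begin{equation}\label{cut}
z_n\Big[\prod_l f_l\Big]\le\prod_l z_{n_l}[f_l].
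\end{equation}
The energy across the point $t$ and its maximum are
\[
I_t=\sum_{i<t<j}(j-i)^{-p}v(|\omega_j-\omega_i|),\qquad I^*=\max_t I_t .
\]
Since $z_m[e^{I_t}]=z_tz_{m-t}$, we have
\begin{equation}\label{expI}
z_m[e^{I^*}]\le(n+1)e^{2\Gamma(n)},\qquad m\le n .
\end{equation}
Our first tool is the following theorem, proved in Section~\ref{sec5}.
Its second assertion follows from the first one and (\ref{expI}).

\begin{theorem}\label{thmZ}
We have $\Gamma(n)\le n^{o(1)}$. For each $\eps>0$, the inequality
$I^*\le n^\eps$ holds with overwhelming probability.
\end{theorem}

The quantity $I^*$ controls the geometry of the chain. For a chain of
$m$ steps, let $\Phi$ be the larger of the two values of
\[
\sup_{x\in\R^d}\ \sum_{j=1}^m j^{-p/2}(1+|\omega_j-x|)^{-\lambda/2}
\]
obtained by numbering the monomers $0,\dots,m$ from either end.

\begin{lemma}\label{geom}
Consider any chain of $m$ steps.

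(i) If $N$ monomers have indices in an interval of length $J\ge1$ and
mutual distances at most $D$, then $N^2\le C(1+I^*)J^p(1+D)^\lambda$.

(ii) Each segment of $b\ge1$ steps has diameter at least
$cb^\nu(1+I^*)^{-1/\lambda}$.

(iii) $\Phi\le C\log^2(m+2)\,(1+I^*)^{1/2}$.
\end{lemma}

\begin{proof}
If $t$ is a median of the $N$ indices, then
$I_t\ge\lfloor(N-1)/2\rfloor^2J^{-p}v(D)$. This gives (i). Taking
$N=b+1$, $J=b$ and noting that the diameter is at least one, we get
(ii). For (iii), fix $x$ and group the indices according to the dyadic
intervals that contain $j$ and $1+|\omega_j-x|$. At most
$C\log^2(m+2)$ groups are non-empty. By (i), each contributes at most
$C(1+I^*)^{1/2}$.
\end{proof}

The reason for introducing $\Phi$ is the following. Given two pieces,
label their monomers $x_0,x_1,\dots$ and $y_0,y_1,\dots$, starting in
each piece from the end that faces the other one. The mutual energy of
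a chain is a sum over pairs of pieces, and these two contribute at most
\begin{equation}\label{mutual}
\sum_{i,j\ge1}(ij)^{-p/2}\,v(|x_i-y_j|),
\end{equation}
since $x_i$ and $y_j$ are at least $i+j\ge\sqrt{ij}$ steps apart.

Our second tool concerns rotations. For the rest of this section let
$\lambda<d-1$, and let $dg$ be the Haar probability measure on $SO(d)$.
With respect to $dg$,
\begin{equation}\label{cap}
\mathrm{Prob}(|x+gy|\le s)\le C\Big(\frac{s}{\max(|x|,|y|)}\Big)^{d-1},
\end{equation}
and therefore
\begin{equation}\label{haar}
\int v(|x+gy|)\,dg\le C(1+\max(|x|,|y|))^{-\lambda}.
\end{equation}
The next lemma is proved in Section~\ref{sec5}. The important point is
that its estimate is uniform in $x$ and $y$.

\begin{lemma}\label{rot}
Let $\lambda<d-1$. For each $\eta\in(0,1)$ there is a probability
density $\varphi\le C\eta^{-C}$ on $SO(d)$ such that
\[
\int v(|x+gy|)\varphi(g)\,dg\le(1+\eta)\,v(|x+y|),\qquad x,y\in\R^d .
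\]
\end{lemma}

Fix times $0=t_0\le t_1<\dots<t_q<t_{q+1}=n$. For
$g=(g_1,\dots,g_q)\in SO(d)^q$, let $\omega^g$ be the chain obtained by
applying $k_l=g_1\cdots g_l$ to all the steps of the piece
$[t_l,t_{l+1}]$, where $k_0$ is the identity. Under the Haar measure
$dg$, the rotations $k_1,\dots,k_q$ are independent and Haar
distributed. In the variables $k_l$ this is a group action that
preserves $\mathrm P_n$. Thus, under $\Q_n$, the conditional law of the
chain given its orbit is the law of $\omega^g$ under
\[
\mu_\omega(dg)=\frac{e^{-H_n(\omega^g)}dg}{\int e^{-H_n(\omega^h)}dh}.
\]
This remains true when the times depend on $\omega$, provided that for
each fixed collection of times the event of selecting it is invariant
under the corresponding action. Call such a selection \emph{stable}.
If a stable selection is defined on an event $\mathcal G$, then for
every event $A$
\begin{equation}\label{orbit}
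\Q_n(A\cap\mathcal G)\le\sup_{\omega\in\mathcal G}\mu_\omega(g:\omega^g\in A).
\end{equation}
Indeed, the function under the supremum is constant on orbits, so
$\mathcal G$ is contained in the invariant event on which this function
does not exceed the right-hand side.

\begin{lemma}\label{dens}
Let $\lambda<d-1$ and $M\ge1$. If $I^*(\omega)\le M$, then the density
of $\mu_\omega$ is at most $(CqM)^{Cq}$.
\end{lemma}

\begin{proof}
Let $U$ be the mutual energy of the pieces, so that $H_n-U$ is constant
on the orbit. Let $\widetilde\omega$ minimize $U$ on the orbit. Then
$U(\widetilde\omega)\le U(\omega)\le\sum_l I_{t_l}(\omega)\le qM$.

Take $g_1,\dots,g_q$ independent, with the density $\varphi$ of
Lemma~\ref{rot} for $\eta=1/(2q^2M)$. The distance in
$\widetilde\omega^g$ between monomers of pieces $i<j$ has the form
\[
|x_i+g_{i+1}(x_{i+1}+g_{i+2}(x_{i+2}+\dots+g_jx_j))| .
\]
Integrating successively over $g_{i+1},\dots,g_j$, we get
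$\E U(\widetilde\omega^g)\le(1+\eta)^qU(\widetilde\omega)\le U(\widetilde\omega)+1$.
By Jensen's inequality,
\[
\int e^{-U(\widetilde\omega^g)}dg\ge
\|\varphi\|_\infty^{-q}\,\E e^{-U(\widetilde\omega^g)}
\ge\|\varphi\|_\infty^{-q}\,e^{-U(\widetilde\omega)-1}.
\]
The left-hand side depends only on the orbit, and
$U\ge U(\widetilde\omega)$ on the orbit. Hence the density is at most
$e\|\varphi\|_\infty^q$.
\end{proof}

\section{Size of the Polymer at the Critical Point}\label{sec3}

In this section there is no external field. Let $R_n$ be the radius of
gyration, that is, the root mean square distance of the monomers from
their center of mass. Clearly $R_n\le\diam\,\omega$.

\begin{theorem}\label{lower}
Let $\nu<1$ and $\lambda\le d$. For each $\eps>0$, we have
$R_n\ge n^{\nu-\eps}$ with overwhelming probability.
\end{theorem}

\begin{proof}
At least half of the monomers lie within $2R_n$ of the center of mass.
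By Lemma~\ref{geom}(i), $n^{2-p}\le C(1+I^*)(1+4R_n)^\lambda$. It
remains to apply Theorem~\ref{thmZ}.
\end{proof}

For the upper bound we show that if the chain were more extended than
this, then its distant parts would hardly interact, and it would lose
its sense of direction.

\begin{theorem}\label{upper}
Let $1/2\le\nu<1$ and $\lambda<d-1$. For each $\eps>0$, we have
$\diam\,\omega\le n^{\nu+\eps}$ with overwhelming probability, and
$\Q_n(|\omega_n|\ge n^{\nu-\eps})\to1$. In particular,
\[
\lim_{n\to\infty}\frac{\log\Q_n[|\omega_n|^2]}{2\log n}=\frac{2-p}{\lambda}.
\]
\end{theorem}

\begin{proof}
Let $\nu_*\le1$ be the infimum of those $a$ for which
$\diam\,\omega\le n^a$ with overwhelming probability. Suppose that
$\nu_*>\nu$. Then $\nu_*>1/2$, and we can fix $\theta\in(0,1)$ such
that
\begin{equation}\label{theta}
(1-\theta)(p+\lambda\nu_*)>2 .
\end{equation}
Let $\eps>0$ be small, and put
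\[
m=\lfloor n^{1-\theta}\rfloor,\qquad r=2m^{\nu_*+\eps},\qquad M=n^\eps .
\]
Let $\mathcal G$ be the event that $I^*\le M$ and every segment of $m$
steps has diameter less than $r$. By (\ref{cut}), a given segment fails
this condition with probability at most
$e^{3\Gamma(n)}\Q_m(\diam\,\omega\ge r)$. By Theorem~\ref{thmZ} and the
definition of $\nu_*$, the event $\mathcal G$ has overwhelming
probability.

Let $t_0=0$, and let $t_{l+1}$ be the first time $t>t_l$ at which
$|\omega_t-\omega_{t_l}|\ge r$ or $t=n$. Stop when $t_{q+1}=n$. This
selection is stable, since it is described by distances within the
pieces. Put $\Delta_l=\omega_{t_{l+1}}-\omega_{t_l}$. Each piece stays
within $2r$ of its starting point, and $|\Delta_l|\ge r$ for $l<q$.
Fix $\omega\in\mathcal G$. Then each piece except possibly the last has
more than $m$ steps, so $q\le n/m\le2n^\theta$.

The mutual energy of the adjacent pieces $l-1$ and $l$ of $\omega^g$ is
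a function $U_l(g_l)$. Let $W(g)\ge0$ be the mutual energy of all the
non-adjacent pairs of pieces. Then
\[
\mu_\omega=\frac{e^{-W}\pi}{\pi[e^{-W}]},\qquad
\pi=\pi_1\otimes\dots\otimes\pi_q,\qquad
\pi_l(dg_l)\propto e^{-U_l(g_l)}dg_l .
\]
Applying Lemma~\ref{dens} with a single rotation to the segment
$[t_{l-1},t_{l+1}]$, we see that $\pi_l$ has density at most
$B=(CM)^C$.

Consider monomers of pieces $i$ and $j\ge i+2$. They are more than $m$
steps apart, and their distance has the form
$|x+g_{i+1}\Delta_{i+1}+g_{i+1}g_{i+2}y|$, where $x,y$ do not depend on
$g_{i+1},g_{i+2}$. Under the Haar measure, $g_{i+1}$ and
$g_{i+1}g_{i+2}$ are independent. So (\ref{haar}) bounds the
$\pi$-expectation of $v$ at this distance by $CB^2r^{-\lambda}$. By
(\ref{theta}),
\[
\pi[W]\le CB^2n^2m^{-p}r^{-\lambda}\le1
\]
if $\eps$ is small and $n$ is large. Jensen's inequality now gives
$\mu_\omega\le e\,\pi$.

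It remains to estimate the diameter under $\pi$. Let $A_l=\pi_l[g_l]$
be the mean matrix. For unit vectors $x,y$, inequality (\ref{cap})
gives $\pi_l(|g_lx-y|\le c/B)\le1/2$. Hence $\|A_l\|\le1-\sigma$ with
$\sigma=cB^{-2}$. Fix $j\le q+1$. The Doob martingale of
$\omega^g_{t_j}=\sum_{l<j}k_l\Delta_l$ with respect to $g_1,g_2,\dots$
has initial value $w_0$ and increments $k_{l-1}(g_l-A_l)w_l$, where
\[
w_l=\sum_{i=l}^{j-1}A_{l+1}\cdots A_i\Delta_i,\qquad |w_l|\le2r/\sigma .
\]
Apply Azuma's inequality to each coordinate and take a union bound over
$j$. Outside an event of $\pi$-probability at most
$Cn\exp(-n^{2\eps})$, we obtain
\[
\diam\,\omega^g\le Cn^\eps\sqrt{q+1}\;r/\sigma
\le Cn^{\nu_*-\theta(\nu_*-1/2)+C\eps}.
\]
By (\ref{orbit}), the same bound holds for $\diam\,\omega$ with
overwhelming probability. For small $\eps$ this contradicts the
definition of $\nu_*$. Thus $\nu_*\le\nu$.

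We turn to the endpoint. Fix $\eps\in(0,\nu)$ and let $M=n^{\eps'}$
with $\eps'$ much smaller than $\eps$. If $I^*\le M$, then by
Lemma~\ref{geom}(ii) there is a first time $t_1$ with
$|\omega_{t_1}|\ge n^{\nu-\eps/2}$. If also
$|\omega_n|<n^{\nu-\eps}$, then $t_1<n$. The selection of $t_1$ is
stable. By (\ref{orbit}), Lemma~\ref{dens} and (\ref{cap}),
\[
\Q_n(|\omega_n|<n^{\nu-\eps},\ I^*\le M)\le(CM)^Cn^{-(d-1)\eps/2}\to0 .
\]
The last assertion follows because $|\omega_n|\le n$.
\end{proof}

\section{Behavior Near the Critical Point}\label{sec4}

In this section $d\ge3$, $\lambda<d-1$ and $1/2\le\nu<1$. Let $V\ge0$
be a continuous compactly supported function on $\R$, not identically
zero, and let $e_1,e_2$ be the first two coordinate vectors. The
interaction of the chain with a penetrable hyperplane at height $y$ is
\[
L_n(y)=\sum_{i=1}^nV(\omega_i\cdot e_1-y).
\]
The free energies of adsorption and of stretching are
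\[
F(\gamma)=\lim_{n\to\infty}\frac1n\log\sup_yz_n[e^{\gamma L_n(y)}],\qquad
\Lambda(\gamma)=\lim_{n\to\infty}\frac1n\log z_n[e^{\gamma\,\omega_n\cdot e_2}].
\]
Both sequences are submultiplicative, so the limits exist and equal the
infima over $n$. Clearly $F(\gamma)=0$ for $\gamma\le0$. We need two
lemmas.

\begin{lemma}\label{contacts}
For each $\eps>0$, we have $\sup_yL_n(y)\le n^{1-\nu+\eps}$ with
overwhelming probability.
\end{lemma}

\begin{proof}
Let $N(y)$ be the number of $i\in[1,n]$ with
$|\omega_i\cdot e_1-y|\le1$. The supremum is at most $C\max N(y)$,
taken over the integers $|y|\le n$. So it suffices to bound $N(y)$,
uniformly in $y$.

Put $M=n^{\eps'}$ and $q=\lfloor M\rfloor$, with $\eps'$ small. Fix
times $0=s_0<s_1<\dots<s_q\le n$, and let $A$ be the event that
$|\omega_{s_l}\cdot e_1-y|\le1$ for $1\le l\le q$. If $I^*\le M$, then
by Lemma~\ref{geom}(ii) the segment $[s_{l-1},s_l]$ has diameter at
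least $2\rho_l$, where $\rho_l=c(s_l-s_{l-1})^\nu M^{-1/\lambda}$. Let
$t_l$ be the last time in $[s_{l-1},s_l)$ with
$|\omega_{t_l}-\omega_{s_l}|\ge\rho_l$. This selection is stable, since
$[t_l,s_l]\subset[t_l,t_{l+1}]$.

Under the Haar measure, given $k_1,\dots,k_{l-1}$, the point
$\omega^g_{s_l}$ is uniform on a sphere of radius at least $\rho_l$.
Since $d\ge3$, it falls in a given slab of width two with probability
at most $C/\rho_l$. By (\ref{orbit}) and Lemma~\ref{dens},
\[
\Q_n(A,\ I^*\le M)\le(CqM)^{Cq}\prod_{l=1}^q\frac C{\rho_l}.
\]
Summing over $s_1,\dots,s_q$, we obtain for large $n$
\[
\Q_n\Big[\binom{N(y)}q;\ I^*\le M\Big]\le\big(n^{1-\nu+C\eps'}\big)^q .
\]
Since $\binom Nq\ge(N/q)^q$ for $N\ge q$, it follows that
$\Q_n(N(y)\ge n^{1-\nu+\eps/2},\,I^*\le M)\le e^{-q}$ if $\eps'$ is
small enough. Theorem~\ref{thmZ} completes the proof.
\end{proof}

\begin{lemma}\label{expmom}
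Let $X_n$ be either $|\omega_n|$ or $\sup_yL_n(y)$. If $a\in(0,1)$ and
$X_n\le n^a$ with overwhelming probability, then
$\log z_n[\exp(n^{-a}X_n)]\le n^{o(1)}$.
\end{lemma}

\begin{proof}
Let $\Q_n(X_n>n^a)\le\exp(-n^\delta)$ for large $n$. Call $b\in[a,1]$
admissible if $\log z_n[\exp(n^{-b}X_n)]\le n^{o(1)}$. Since
$X_n\le Cn$, the value $b=1$ is admissible by Theorem~\ref{thmZ}.

Suppose that $b$ is admissible, $a\le b'<b$ and $1-b'/b<\delta$. Cut
the chain into $O(n^{1-b'/b})$ pieces of lengths at most
$(n^{b'}/2)^{1/b}$. The value of $X_n$ is at most the sum of its values
on the pieces. So (\ref{cut}) gives
\[
\log z_n[\exp(2n^{-b'}X_n)]\le n^{1-b'/b+o(1)}=o(n^\delta).
\]
By the Cauchy--Schwarz inequality, for large $n$,
\[
z_n[\exp(n^{-b'}X_n)]\le ez_n+
\big(z_ne^{-n^\delta}z_n[\exp(2n^{-b'}X_n)]\big)^{1/2}\le ez_n+1 .
\]
Thus $b'$ is admissible. Finitely many such steps lead from $1$ to $a$.
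\end{proof}

\begin{theorem}\label{fields}
Let $d\ge3$, $\lambda<d-1$ and $1/2\le\nu<1$. Then, as
$\gamma\downarrow0$,
\[
F(\gamma)=\gamma^{1/(1-\nu)+o(1)},\qquad
\Lambda(\gamma)=\gamma^{1/\nu+o(1)}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{contacts} and Theorem~\ref{upper}, Lemma~\ref{expmom}
applies to $\sup_yL_n(y)$ with any $a\in(1-\nu,1)$, and to $|\omega_n|$
with any $a\in(\nu,1)$. Each free energy is an infimum over $n$. Taking
$n=\lfloor\gamma^{-1/a}\rfloor$, we bound it by $\gamma^{1/a-o(1)}$.
This proves the upper bounds.

For the lower bounds, fix a small $\eps>0$, let $m$ be large, and put
$\rho=m^{\nu-\eps}$, $h=m^{\nu+\eps}$. The rotation-invariant event
\[
\mathcal A=\{I^*\le m^\eps,\ \diam\,\omega\le h,\ |\omega_m|\ge\rho\}
\]
has $\Q_m$-probability at least $1/2$. Let $\mathcal A_\pm$ be the part
of $\mathcal A$ on which $\omega_m\cdot e_2\ge|\omega_m|/2$ and
$\pm\omega_m\cdot e_1\ge0$. Then
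$\Q_m(\mathcal A_\pm)=c_0\Q_m(\mathcal A)$, where $c_0>0$ depends only
on $d$.

Build a chain of $N=Jm$ steps from $J$ successive pieces. Sample the
next piece from $\Q_m(\cdot\,|\mathcal A_-)$ if the first coordinate of
the current endpoint is non-negative, and from
$\Q_m(\cdot\,|\mathcal A_+)$ otherwise. Let $\mathcal B$ be the set of
chains that can be obtained. They lie in the slab $|x\cdot e_1|\le2h$
and satisfy $\omega_N\cdot e_2\ge J\rho/2$. If $U$ is the mutual energy
of the pieces, then Jensen's inequality gives
\[
z_N[\mathcal B]=z_m[\mathcal A_+]^J\,\E e^{-U}\ge(c_0/2)^Je^{-\E U}.
\]

Given the past, the law of a piece is at most $c_0^{-1}$ times the
rotation-invariant law $\Q_m(\cdot\,|\mathcal A)$. The right-hand side
of (\ref{haar}) is at most
$C(1+|x|)^{-\lambda/2}(1+|y|)^{-\lambda/2}$. So by (\ref{mutual}) the
expected mutual energy of any two pieces is at most
$C(\sup_{\mathcal A}\Phi)^2$, which is at most $Cm^\eps\log^4m$ by
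Lemma~\ref{geom}(iii). If the indices of two pieces differ by
$k\ge10h/\rho$, then they are at distance at least $k\rho/5$, and their
mutual energy is at most
\[
Cm^{2-p}\rho^{-\lambda}k^{-p-\lambda}=Cm^{\lambda\eps}k^{-p-\lambda}.
\]
Summing these bounds, we obtain
$z_N[\mathcal B]\ge\exp(-Jm^{C_0\eps})$ for large $m$, with $C_0$
independent of $\eps$ and $J$.

On $\mathcal B$, the average of $L_N(y)$ over $y\in[-3h,3h]$ equals
$N\int V/(6h)$. Applying Jensen's inequality to this average and
letting $J\to\infty$, we get
\[
F(\gamma)\ge c\gamma m^{-\nu-\eps}-m^{C_0\eps-1},\qquad
\Lambda(\gamma)\ge\tfrac12\gamma m^{\nu-1-\eps}-m^{C_0\eps-1}.
\]
Take $m=\lceil\gamma^{-1/a}\rceil$, where $a=1-\nu-(C_0+2)\eps$ in the
first inequality and $a=\nu-(C_0+2)\eps$ in the second. Each right-hand
side then exceeds $1/m$ for small $\gamma$. Since $\eps$ is arbitrary,
the lower bounds follow.
\end{proof}

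\noindent{\bf Remark.} This also identifies the critical window. Let
$\gamma=\gamma(n)\ge0$, and let $\eps>0$ be small. If
$\gamma\le n^{\nu-1-\eps}$, then Lemmas~\ref{contacts} and~\ref{expmom}
and the Cauchy--Schwarz inequality give
$\Q_n[\exp(\gamma\sup_yL_n(y))]\to1$. So the attraction changes the
Gibbs measure by $o(1)$ in total variation. If
$\gamma\ge n^{\nu-1+\eps}$, then
$\sup_y\log\Q_n[e^{\gamma L_n(y)}]\ge nF(\gamma)-\Gamma(n)$ grows at
least like a power of $n$. Thus $\gamma n^{1-\nu}$ plays the role that
$\gamma\sqrt T$ has in \cite{CKMV}.

\section{Proof of Theorem~\ref{thmZ}. Small Random Rotations}\label{sec5}

We begin with an unfolding of a real sequence. Given signs
$\sigma_1,\dots,\sigma_n$, call $t\in\{1,\dots,n-1\}$ a \emph{switch}
if $\sigma_t\ne\sigma_{t+1}$.

\begin{lemma}\label{unfold}
Let $y_0,\dots,y_n$ be real numbers and $u>0$. There are signs
$\sigma_i$ such that $y'_t=\sum_{i=1}^t\sigma_i(y_i-y_{i-1})$
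satisfies, for all $s<t$,
\[
|y'_t-y'_s|\ge|y_t-y_s|,\qquad y'_t-y'_s\ge-2u,
\]
and $y'_t-y'_s\ge2u$ if both $s$ and $t$ are switches.
\end{lemma}

\begin{proof}
Choose the signs that maximize
$y'_n-2u\cdot\#\{\text{switches}\}$. Reversing
$\sigma_{s+1},\dots,\sigma_t$ lowers $y'_n$ by $2(y'_t-y'_s)$. It
changes the number of switches by $\iota_s+\iota_t$, where $\iota=-1$
at a switch and $\iota\le1$ elsewhere. Therefore
$y'_t-y'_s\ge-u(\iota_s+\iota_t)$. This proves the last two
inequalities, and shows that $y'_t\ge y'_s$ if at least one of $s,t$ is
a switch.

If there is no switch strictly between $s$ and $t$, the first
inequality is an equality. Otherwise, split $[s,t]$ at the switches. On
each part, the increment of $y'$ is non-negative, and so equals the
absolute value of the increment of $y$. The first inequality now
follows from the triangle inequality.
\end{proof}

The next lemma produces stretched chains at a small cost. For
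$1\le K\le r$ and $G\ge1$, put
\[
\ell(r)=C_1KG^{1/(2-p)}(r/K)^{1/\nu},
\]
where $C_1$ is a large constant. Note that $\ell(r)\ge r$ and
\begin{equation}\label{ell}
\ell(r)^{1-p/2}\,r^{-\lambda/2}=C\,G^{1/2}K^{-(\lambda+p-2)/2}.
\end{equation}
The negative power of $K$ is the gain that drives the proof.

\begin{lemma}\label{stretch}
Suppose that $G\ge2\Gamma(n)+\log(2n+2)$, $1\le K\le r$ and
$\ell=\ell(r)\le n/2$. Then there is $m\le\ell$ such that
\[
z_m[\,r\le|\omega_m|\le2r\,]\ge\exp\big(-C(K\log n+G\ell/n)\big).
\]
\end{lemma}

\begin{proof}
By (\ref{expI}), $z_n[I^*\le G]\ge1/2$. Take a chain $\omega$ with
$I^*\le G$ and apply Lemma~\ref{unfold} with $u=r/K$ to each of its
coordinates. Let $\omega'=\sigma\omega$ be the resulting chain, where
$\sigma$ is the array of signs. No distance between monomers has
decreased, so $H_n(\omega')\le H_n(\omega)$ and $I^*(\omega')\le G$.

By Lemma~\ref{geom}(ii), each segment of $\omega'$ with
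$b=\lceil CG^{1/(2-p)}u^{1/\nu}\rceil$ steps has diameter at least
$\sqrt d\,(2d+3)u$, provided that $C$ is large. So some coordinate
changes by at least $(2d+3)u$ between two times of the segment. No
coordinate ever drops by more than $2u$. Hence this coordinate
increases by at least $(2d-1)u$ from the beginning of the segment to
its end, and the sum of all the coordinates increases by at least $u$.

Cut $\omega'$ at the successive times at which it reaches distance at
least $r$ from the previous cutting point, starting from the origin.
This gives $q$ pieces with end-to-end distances in $[r,2r]$, followed
by a remainder, which may be trivial. Each of these $q+1$ pieces stays
within $2r$ of its starting point. By the preceding paragraph, each has
at most $(2\sqrt dK+1)b\le\ell$ steps. In particular $q+1\ge n/\ell$.
By the last assertion of Lemma~\ref{unfold}, each piece contains at
most $2K+1$ switches of each coordinate. Thus $\sigma$ belongs to a set
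$\Sigma_q$, independent of $\omega$, that has at most $B^{q+1}$
elements, where $B=n^{CK}$.

Let $\mathcal G_q$ be the set of chains for which this cutting gives
$q$ pieces and a remainder, all of at most $\ell$ steps. We have shown
that
\[
e^{-H_n(\omega)}\mathbf 1_{\{I^*(\omega)\le G\}}\le
\sum_{q\ge n/\ell-1}\ \sum_{\sigma\in\Sigma_q}
e^{-H_n(\sigma\omega)}\mathbf 1_{\mathcal G_q}(\sigma\omega).
\]
Each fixed $\sigma$ preserves $\mathrm P_n$. By (\ref{cut}),
$z_n[\mathcal G_q]\le w^qe^G$, where
$w=\sum_{m\le\ell}z_m[r\le|\omega_m|\le2r]$. Therefore
\[
\frac12\le Be^G\sum_{q\ge n/\ell-1}(Bw)^q .
\]
Either $Bw\ge1/2$, or $1\le4Be^G(Bw)^{n/\ell-1}$. Since
$n/\ell-1\ge n/(2\ell)\ge1$, in both cases
$\log(Bw)\ge-\log(4B)-2G\ell/n$. The largest term of $w$ is at least
$w/n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmZ}]
Let $a=\limsup\log(1+\Gamma(n))/\log n$, so that $a\le1$. Suppose that
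$a>0$. Fix a small $\eps>0$, let $n$ be large, and put
\[
G=n^{a+\eps/2},\qquad K=\lceil n^{a/4}\rceil,\qquad
\delta=\min\big(1,(\lambda+p-2)/2\big)>0 .
\]
Then $G\ge2\Gamma(n)+\log(2n+2)$. We shall join two chains of $n$ steps
at a cost that is much smaller than $n^a$.

\smallskip
\emph{The pieces.} Let $r_0=1$ and $r_k=Kn^{(k-1)\eps}$ for $k\ge1$.
Let $k_*$ be the smallest $k\ge1$ with $\ell(r_{k+1})>n^{1-\eps}$. Then
$k_*\le1+1/\eps$. For $1\le k\le k_*$ we choose $m_k\le n^{1-\eps}$
such that the event $\mathcal A_k=\{r_k\le|\omega_{m_k}|\le2r_k\}$
satisfies
\begin{equation}\label{cost}
z_{m_k}[\mathcal A_k]\ge\exp(-Cn^{a-\eps/2}).
\end{equation}
For $k\ge2$ we take $m_k\le\ell(r_k)$ from Lemma~\ref{stretch}. For
$k=1$ we take $m_1=2K$. The chains all of whose steps have first
coordinate at least $1/2$ show that $z_{m_1}[\mathcal A_1]\ge e^{-CK}$.
Finally, let $m_{k_*+1}=n$, and let $\mathcal A_{k_*+1}$ be the whole
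space.

For $2\le k\le k_*+1$ we have $m_k\le n^\eps\ell(r_k)$ and
$r_k=n^\eps r_{k-1}$. Also $m_1\le CG^{1/2}/K$. So by (\ref{ell}), for
all $1\le k\le k_*+1$,
\begin{equation}\label{light}
m_k^{1-p/2}\,r_{k-1}^{-\lambda/2}\le
Cn^{(1+\lambda/2)\eps}\,G^{1/2}K^{-\delta}.
\end{equation}
A \emph{piece of level $k$} is a chain sampled from
$\Q_{m_k}(\cdot\,|\mathcal A_k)$. By (\ref{expI}) and (\ref{cost}), a
piece of any level satisfies $\E I^*\le\log\E e^{I^*}\le2G$. Hence, by
Lemma~\ref{geom}(iii),
\begin{equation}\label{EPhi}
\E\Phi\le CG^{1/2}\log^2n .
\end{equation}

\emph{The arrangement.} Define words in the letters $X_1,X_2,\dots$ by
letting $S_0$ be empty and
\[
S_k=S_{k-1}X_kS_{k-1}X_kS_{k-1}X_kS_{k-1}X_kS_{k-1}X_kS_{k-1}.
\]
In the word $X_{k_*+1}S_{k_*}X_{k_*+1}$, replace each occurrence of
$X_k$ by an independent piece of level $k$, and concatenate the pieces.
Their number is bounded by a constant $C_\eps$ that depends on $\eps$.
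The resulting chain has $n'$ steps, where
$2n\le n'\le2n+C_\eps n^{1-\eps}$. Any two pieces of levels at least
$k$ are separated by a copy of $S_{k-1}$. For $k\ge2$, this copy
contains five pieces of level $k-1$. If $U$ is the mutual energy of all
the pieces, then by (\ref{cost}) and Jensen's inequality
\begin{equation}\label{glue}
\log z_{n'}\ge2\log z_n-C_\eps n^{a-\eps/2}-\E U .
\end{equation}

\emph{The mutual energy.} Consider a piece $X$ of level $k$ and another
piece $Y$ of level at least $k$. Write $r=r_{k-1}$. If $k\ge2$, let
$\Xi$ be the sum of the end-to-end vectors of five pieces of level
$k-1$ that lie between them. These vectors are independent and
isotropic, have lengths in $[r,2r]$, and are independent of all the
other pieces. The Fourier transform of the uniform measure on the unit
sphere is $O((1+|\xi|)^{-(d-1)/2})$, and $5(d-1)/2>d$. So $\Xi$ has
density at most $Cr^{-d}$, and $|\Xi|\le10r$. Since $\lambda\le d$,
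considering the cases $|x|\ge20r$ and $|x|<20r$ gives
\[
\E\,v(|x+\Xi|)\le C(r+|x|)^{-\lambda}\log n
\le Cr^{-\lambda/2}(1+|x|)^{-\lambda/2}\log n .
\]
If $k=1$, then $r=1$, and the same bound holds with $\Xi=0$.

Insert this bound in (\ref{mutual}), and sum first over the monomers of
$Y$ and then over those of $X$. As
$\sum_{i\le m_k}i^{-p/2}\le Cm_k^{1-p/2}$, the expected mutual energy
of $X$ and $Y$ is at most
\[
Cm_k^{1-p/2}\,r_{k-1}^{-\lambda/2}\;\E\Phi(Y)\log n .
\]
By (\ref{light}) and (\ref{EPhi}),
\[
\E U\le C_\eps\,n^{(1+\lambda/2)\eps}\,GK^{-\delta}\log^3n\le n^{a-\eps/2},
\]
provided that $\eps$ is small compared with $a\delta$ and $n$ is large.

\smallskip
\emph{Iteration.} Put $a'=a-\eps/2\in(0,1)$. By (\ref{glue}), for each
large $n$ there is $n'\in[2n,2n+C_\eps n^{1-\eps}]$ with
\[
\log z_n\le\tfrac12\log z_{n'}+C_\eps n^{a'} .
\]
Define $n_0=n$ and $n_{j+1}=n_j'$. Then $2^jn\le n_j\le C_\eps2^jn$.
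Since $\log z_N=o(N)$, we have $2^{-j}\log z_{n_j}\to0$, and so
\[
\log z_n\le C_\eps\sum_{j\ge0}2^{-j}n_j^{a'}\le C_\eps n^{a'} .
\]
This contradicts the definition of $a$. Hence $a=0$.
\end{proof}

It remains to construct the random rotation used in Section~\ref{sec2}.
A rotation that displaces a monomer by much more than its distance to
another one lowers their expected energy by a fixed factor. With a
sufficiently heavy tail, this gain pays for the smaller rotations.

\begin{proof}[Proof of Lemma~\ref{rot}]
For $0<\theta\le1$, let $g_\theta$ have the Haar distribution
conditioned on $\|g-\mathrm{Id}\|\le\theta$. The Haar measure of this
set is of order $\theta^{d(d-1)/2}$.

Let $e$ be a unit vector. The elements of this set that map $e$ to a
given point form a subset of diameter at most $2\theta$ of a coset of
$SO(d-1)$. Such a subset has measure at most $C\theta^{(d-1)(d-2)/2}$
in the coset. Therefore $g_\theta e$ has density at most
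$C\theta^{-(d-1)}$ on the sphere. Since $\lambda<d-1$, for $y\ne0$ we
get
\begin{equation}\label{large}
\E\,v(|x+g_\theta y|)\le C(\theta|y|)^{-\lambda}.
\end{equation}

Fix $x$ and $y\ne0$, the case $y=0$ being trivial. Put
\[
s=\frac{\theta|y|}{1+|x+y|},\qquad
f(\theta)=\frac{\E\,v(|x+g_\theta y|)}{v(|x+y|)}-1 .
\]
By (\ref{large}), $f(\theta)\le Cs^{-\lambda}-1$. If $s\le1/2$, then
$|g_\theta y-y|\le\theta|y|$ and (\ref{pot}) give $f(\theta)\le Cs$.
Hence there are a number $u=u(x,y)>0$ and a constant $C_2$, independent
of $x$ and $y$, such that
\[
f(\theta)\le C_2\,\theta/u\quad\text{for }\theta\le u,\qquad
f(\theta)\le-1/2\quad\text{for }\theta>u .
\]
Choose $\alpha\in(0,1)$ so small that $C_2/(1-\alpha)\le1/(2\alpha)$.
We claim that for every $\theta_0\in(0,1)$,
\[
\int_{\theta_0}^1f(\theta)\,\theta^{-1-\alpha}d\theta\le\frac1{2\alpha}.
\]
Indeed, the integral is negative if $u\le\theta_0$, and it is at most
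$C_2/(1-\alpha)$ if $u\ge1$. For $\theta_0<u<1$ it is at most
\[
\frac{C_2}{1-\alpha}\,u^{-\alpha}-\frac{u^{-\alpha}-1}{2\alpha}
\le\frac1{2\alpha}.
\]

Let $\varphi$ be the density of $g_\theta$ when $\theta$ is random,
with density proportional to $\theta^{-1-\alpha}$ on $[\theta_0,1]$.
The normalizing constant is $(\theta_0^{-\alpha}-1)/\alpha$. So the
required inequality holds with $\eta=1/(2(\theta_0^{-\alpha}-1))$.
Solving for $\theta_0$, we find
$\varphi\le C\theta_0^{-d(d-1)/2}\le C\eta^{-C}$.
\end{proof}

\end{document}
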